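# Approximating fixed size quantum correlations with a linear exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to a constant factor, the power of $1/\varepsilon$ that semidefinite programs (SDPs) need to approximate fixed-size free non-local games within $\varepsilon$. For $A$ answers, $Q$ questions and local dimension $T$, Zeiss, Kossmann, Fawzi and Berta gave SDPs of size $\varepsilon^{-O((AQT)^2)}$. We show that the optimal size is $\varepsilon^{-\Theta(Q)}$, with absolute constants in the exponent, for all $A,T\ge2$ and all $Q$ above an absolute constant. The lower bound holds for every SDP in which the game enters only through the objective. For arbitrary games we give an explicit hierarchy, with rounding to feasible strategies, whose exponent is at most $QT^2(\min\{\sqrt A,T\}-1)$. We also show that the optimal size for separable states on $\mathbb C^d\otimes\mathbb C^d$ is $\varepsilon^{-\Theta(d)}$ for large fixed $d$.

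## 1 Introduction

### 1.1 Motivation

In a non-local game, two players who cannot communicate answer a referee's questions by measuring a shared state. Upper bounds on their winning probability in local dimension $T$ certify the dimension of an experiment. They are usually obtained from an SDP whose constraints describe the scenario and whose objective describes the game. In applications the scenario is fixed, so the cost that matters is the growth of the SDP as the error $\varepsilon$ tends to zero.

Zeiss, Kossmann, Fawzi and Berta [ZKFB25] proved that this growth is polynomial. Their SDP has

$$\big[\varepsilon^{-4}\,\mathrm{poly}(A,Q,T)\big]^{(AQT)^2}\tag{1.1}$$

variables. With qubits, three questions and two answers, the exponent in this bound is already $576$. We ask how small it can be made. A priori it could be zero: the disc has $\varepsilon$-accurate linear programs of size $O(\log(1/\varepsilon))$ [BN01].

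### 1.2 Contributions

Our main result replaces the exponent $4(AQT)^2$ by $\Theta(Q)$.

**(A) Free games.** For the games of [ZKFB25], the exponent $Q-1$ is achievable for every $A$ and $T$.

**(B) An explicit hierarchy.** For all games, free or not, we construct rational SDPs with exponent at most $QT^2(\min\{\sqrt A,T\}-1)$, together with a rounding procedure. For qubits the exponent is $Q$ with two answers and at most $4Q$ with any number of answers. In the example above it is $3$.

**(C) Optimality.** For $Q\ge Q_0$, every SDP formulation has exponent at least $cQ$, where $c>0$ and $Q_0$ are absolute constants. This holds already for free games with two answers and qubits. Hence no de Finetti theorem or symmetry reduction can give size $\mathrm{polylog}(1/\varepsilon)$, or size $f(A,Q,T)\,\varepsilon^{-O(1)}$. This is the main technical result.

**(D) Separable states.** The same argument shows that the symmetric extension hierarchy for separability has the optimal exponent, up to a constant factor, among all SDP formulations.

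These results concern the size of SDPs. They are not lower bounds for general algorithms. A single game of fixed size can be solved in time $\mathrm{polylog}(1/\varepsilon)$ by decision procedures for the reals [Ren92], and constraints that depend on the objective achieve this for separability [HNW17].

### 1.3 Methods

For (B) we discretize only Bob's extremal measurements and round to the grid without bias, so that the first-order error cancels. For (A) we apply the same cancellation to the family of games.

For (C) we hide $k$ signs $z_i$ in inner products $\langle u_i,y_i\rangle=\delta z_i$. The game holds the unit vectors $u_i$ and the strategy holds the unit vectors $y_i$. The averaging operators belonging to the two signs differ by $O(\delta)$ in norm. This turns a small SDP into a low-degree sum-of-squares proof that an odd number of signs cannot sum to zero, and no such proof exists. We realize the construction with $O(k)$ questions at accuracy $\varepsilon\approx\delta^4$.

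Section 2 states the results and Section 3 proves the upper bounds. Section 4 proves a bound on positive semidefinite rank, which Sections 5 and 6 apply to games and to separability.

### 1.4 Previous work

The hierarchy of [ZKFB25] builds on [BBFS22, JSFB21] and has error $O(n^{-1/2})$ at level $n$. Its most economical variant, sketched at the end of Section 7 there, has $O(n^{AQT^2-1})$ variables. Zeiss and Berta [ZB26] recently determined the optimal rates of symmetric extension hierarchies and also treated constrained problems. The best rate for extending one party is $n^{-2}$. Even if this rate is granted to the economical variant, its exponent is $(AQT^2-1)/2$.

Ohst et al. [OZN+24] approximate constrained state spaces by polytopes. Applied to the whole set of measurements, with the vertex bound of [BI75], this approach gives the exponent $Q((A-1)T^2-1)/2$. Our hierarchy (B) refines it using the structure of extremal measurements [DLP05]. It treats Alice by steering, as in [ZKFB25].

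On the side of lower bounds, Scheiderer [Sch18] and Fawzi [Faw21] rule out exact semidefinite representations, without a rate. The bounds of [HNW19, GHR26] grow with the dimension but stay bounded as $\varepsilon\to0$ in fixed dimension. Those of [Blo+26, ZB26] apply to particular hierarchies. To our knowledge, no lower bound polynomial in $1/\varepsilon$ was known for general SDP formulations of either problem in fixed dimension.

Reducing positive semidefinite rank to sum-of-squares degree is the method of Lee, Raghavendra and Steurer [LRS15]. Exponential bounds for combinatorial problems were recently obtained by smoothing the factors, in work of Kothari and Lin (see [PP26, Sec. 1.5]) and in [OAI26, PP26]. Lemma 4.4 is a smoothing device of this kind. We prove it in full and claim no priority for the idea. Spectra of spherical averaging operators were used for communication lower bounds in [KR11]. The new step here is to make the accuracy, at fixed dimension, the source of hardness.

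## 2 Overview of results

### 2.1 Two-player non-local games

A *strategy* $s$ consists of a state $\rho$ on $\mathbb C^T\otimes\mathbb C^T$ and POVMs $(E_{a|q})_{a\in[A]}$ and $(D_{b|q'})_{b\in[A]}$ for $q,q'\in[Q]$. Its correlation is $p_s(a,b|q,q')=\operatorname{tr}[\rho\,(E_{a|q}\otimes D_{b|q'})]$. A *game* $G$ consists of a distribution $\pi$ on $[Q]^2$ and a payoff $V$ with values in $[0,1]$. We write

$$G(p)=\sum_{a,b,q,q'}\pi(q,q')\,V(a,b,q,q')\,p(a,b|q,q'),\qquad w(G)=\max_sG(p_s).$$

As in [ZKFB25], a game is *free* if $\pi$ is a product distribution and $V$ takes values in $\{0,1\}$.

We use the standard model of SDP formulations [LRS15, BPZ19, HNW19].

**Definition 2.1.** An *$\varepsilon$-formulation of size $r$* for a class of games consists of:

- an affine section $\mathcal P$ of the cone of positive semidefinite $r\times r$ matrices,
- a point $B_s\in\mathcal P$ for every strategy $s$,
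- an affine function $\ell_G$ for every game $G$ in the class,

such that $\ell_G(B_s)=G(p_s)$ and $\sup_{\mathcal P}\ell_G\le w(G)+\varepsilon$.

Linear programs are the diagonal case. The hierarchies of [ZKFB25] are formulations when they are run with uniform question weights and $\pi$ is moved into the objective. Our programs have blocks of order at most $T$, so their size and their number of variables grow with the same exponent.

If $r(\varepsilon)$ is the least size of an $\varepsilon$-formulation, the *optimal exponent* is $\limsup_{\varepsilon\to0}\log r(\varepsilon)/\log(1/\varepsilon)$. We denote it by $\theta_{\rm free}$ for free games and by $\theta_{\rm all}$ for all games.

**Notation.** We write $\|\cdot\|_p$ for Schatten norms and $\|\cdot\|$ for operator and Euclidean norms. Throughout, $A,Q,T\ge2$ and $0<\varepsilon\le1$.

### 2.2 The optimal exponent for free games

**Theorem 2.2.** There are absolute constants $c>0$ and $Q_0$ such that the following holds for fixed $A,Q,T$.

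1. Free games have $\varepsilon$-formulations of size $O(\varepsilon^{-(Q-1)})$, which can be written down in time $\varepsilon^{-(Q-1)}\mathrm{polylog}(1/\varepsilon)$.
2. If $Q\ge Q_0$, every $\varepsilon$-formulation for free games has size $\Omega(\varepsilon^{-cQ})$.

In particular, $cQ\le\theta_{\rm free}\le Q-1$ for $Q\ge Q_0$.

The prefactors depend on $A,Q,T$. The program in part 1 tabulates valid inequalities, and we do not control its prefactor. The next construction is explicit.

### 2.3 An explicit hierarchy for all games

Let $\mathcal R$ be the set of $\mathbf r\in\mathbb N_0^A$ with $\sum_br_b^2\le T^2$ and $\sum_br_b\ge T$. Put

$$m(\mathbf r)=\sum_b(2Tr_b-r_b^2),\qquad\kappa=\max_{\mathbf r\in\mathcal R}m(\mathbf r)-T^2 .$$

At most $h=\min\{A,T^2\}$ entries of $\mathbf r$ are nonzero, so $m(\mathbf r)\le2T\sqrt h\,\|\mathbf r\|-\|\mathbf r\|^2$. The right side increases in $\|\mathbf r\|$ on $[0,T]$. Hence

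$$\kappa\le2T^2\big(\min\{\sqrt A,T\}-1\big).$$

For $T=2$ we have $\kappa=2,5,8$ for $A=2$, $A=3$ and $A\ge4$, respectively.

**Theorem 2.3.** The class of all games has an explicit rational $\varepsilon$-formulation of size

$$A^{O(QT^2)}\big(T^{O(1)}/\varepsilon\big)^{Q\kappa/2}.$$

Every feasible point of objective value $v$ can be rounded to a strategy that wins with probability at least $v-\varepsilon$. For fixed $A,Q,T$, the program can be constructed and solved to accuracy $\varepsilon$ in time $\varepsilon^{-Q\kappa/2}\mathrm{polylog}(1/\varepsilon)$.

Since $\theta_{\rm all}\ge\theta_{\rm free}$, we obtain $\theta_{\rm all}=\Theta(Q)$ for every fixed $T$, uniformly in $A$.

### 2.4 Separable states

Definition 2.1 carries over to separability. Strategies become pure product states, and games become Hermitian operators of norm at most one.

**Theorem 2.4.** For fixed $d>181$, every $\varepsilon$-formulation for separable states on $\mathbb C^d\otimes\mathbb C^d$ has size $\Omega(\varepsilon^{-(d-181)/160})$.

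Bose-symmetric extensions give size $O(\varepsilon^{-(d-1)})$ [NOP09]. The optimal exponent is therefore $\Theta(d)$.

### 2.5 Outlook

We have not optimized $c$ or $Q_0$, and our lower bound says nothing about the smallest Bell scenarios. The dependence of $\theta_{\rm all}$ on $T$ also remains open.

## 3 Approximating non-local games via unbiased rounding

### 3.1 A finite set of measurements

**Lemma 3.1.** For $n\ge12T^2$ there is a set $\mathcal N_n$ of at most $(A+1)^{T^2}T^{O(\kappa)}n^\kappa$ rational POVMs with the following property. For every POVM $D$ there is $\bar D\in\operatorname{conv}\mathcal N_n$ with

$$\sum_b\|D_b-\bar D_b\|_1\le\varepsilon_n:=250\,T^4/n^2 .$$

*Proof.* By convexity we may assume that $D$ is extremal. Its ranks $r_b$ then satisfy $\sum_br_b^2\le T^2$ [DLP05]. Indeed, otherwise there is a nonzero tuple of Hermitian operators $H_b$, supported on the ranges of the $D_b$, with $\sum_bH_b=0$, and $D\pm tH$ are POVMs for small $t$. Thus $\mathbf r\in\mathcal R$.

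*The grid.* Let $\mathcal L$ be the real vector space of matrices $W$ obtained by stacking blocks $W_b\in\mathbb C^{r_b\times T}$, each upper triangular with real diagonal. Its dimension is $m=m(\mathbf r)\le2T^3$. By QR decomposition, $D_b=W_b^\dagger W_b$ for some $W\in\mathcal L$ with $W^\dagger W=\mathbb 1$.

Call $\|W^\dagger W-\mathbb 1\|_2$ the *defect* of $W$. Let $\mathcal W_{\mathbf r}$ be the set of points of $\mathcal L$ with coordinates in $\mathbb Z/n$ and defect at most $3\sqrt m/n$. Define the polynomial maps

$$U=\tfrac12W(3-W^\dagger W),\qquad\Phi_b(W)=U_b^\dagger U_b+\delta_{b,1}(\mathbb 1-U^\dagger U).$$

With $S=W^\dagger W$ we have $\mathbb 1-U^\dagger U=\frac14(\mathbb 1-S)^2(4-S)$. So $\Phi(W)$ is a POVM whenever $\|W\|\le2$, and $\Phi_b(W)=W_b^\dagger W_b$ when the defect is zero. Put $\mathcal N_n=\bigcup_{\mathbf r\in\mathcal R}\Phi(\mathcal W_{\mathbf r})$.

*The error.* Round each coordinate of $W$ at random to a neighbouring grid value, without bias. The result $W+\Delta$ has $\mathbb E\Delta=0$ and $\|\Delta\|_2\le\sqrt m/n$, so it lies in $\mathcal W_{\mathbf r}$. On the segment $W+t\Delta$, $t\in[0,1]$, the operator norm is at most $2$. Differentiating in $t$ gives

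$$\|U\|_2\le\sqrt T,\qquad\|U'\|_2\le\tfrac{15}2\|\Delta\|_2,\qquad\|U''\|_2\le6\|\Delta\|_2^2 .$$

By Cauchy–Schwarz,

$$\sum_b\|\Phi_b''\|_1\le4\|U'\|_2^2+4\|U\|_2\|U''\|_2\le250\sqrt T\,\|\Delta\|_2^2 .$$

The linear term in Taylor's formula has mean zero. Hence $\bar D=\mathbb E\,\Phi(W+\Delta)$ has error at most $125\sqrt T\,m/n^2\le\varepsilon_n$.

*The count.* Let $\mathcal S\subset\mathcal L$ be the set of points of defect at most $\eta\le1$. Take a maximal family of Hermitian matrices $H$ with $\|H-\mathbb 1\|_2\le\frac12$ and pairwise distances greater than $3\eta$. It has at least $(6\eta)^{-T^2}$ members. Write $H=N^\dagger N$, where $N$ is upper triangular with positive diagonal.

Right multiplication by $N$ preserves $\mathcal L$ and multiplies volumes by at least $2^{-m/2}$. Every $W\in\mathcal SN$ satisfies $\|W^\dagger W-H\|_2\le3\eta/2$ and $\|W\|_2^2\le3T$. The sets $\mathcal SN$ are therefore disjoint and lie in a cube of side $2\sqrt{3T}$. This gives

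$$\operatorname{vol}\mathcal S\le(24T)^{m/2}(6\eta)^{T^2}.\tag{3.1}$$

For $\eta=8\sqrt m/n\le1$, the set $\mathcal S$ contains every grid cube with a corner in $\mathcal W_{\mathbf r}$. So $|\mathcal W_{\mathbf r}|\le n^m\operatorname{vol}\mathcal S\le T^{O(m)}n^{m-T^2}$. Finally, $|\mathcal R|\le(A+1)^{T^2}$. Also $m\le\kappa+T^2=O(\kappa)$, because the ranks $(\lfloor T/2\rfloor,\lceil T/2\rceil)$ show that $\kappa\ge2\lfloor T^2/4\rfloor$. ∎

### 3.2 The hierarchy

*Proof of Theorem 2.3.* For each tuple $\mathbf D=(\mathbf D_{\cdot|q'})_{q'}\in\mathcal N_n^Q$, introduce $T\times T$ variables $\alpha^{\mathbf D}_{a|q}$. Introduce also real variables $f(a,b|q,q')$. Level $n$ of the hierarchy is

$$\begin{aligned}\max\ \ &G(p),\qquad p(a,b|q,q')=\sum_{\mathbf D}\operatorname{tr}\big[\alpha^{\mathbf D}_{a|q}\mathbf D_{b|q'}\big]+f(a,b|q,q'),\\ \text{s.t.}\ \ &\alpha^{\mathbf D}_{a|q}\succeq0,\qquad\sigma^{\mathbf D}:=\sum_a\alpha^{\mathbf D}_{a|q}\ \text{ is independent of }q,\\&\sum_{\mathbf D}\operatorname{tr}\sigma^{\mathbf D}=1,\qquad\sum_{a,b}|f(a,b|q,q')|\le\varepsilon_n\quad\text{for all }q,q'.\end{aligned}$$

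Given a strategy $s$, let $\alpha_{a|q}=\operatorname{tr}_1[(E_{a|q}\otimes\mathbb 1)\rho]$. Apply Lemma 3.1 to each of Bob's POVMs, and let $\mu$ be the product of the resulting distributions on $\mathcal N_n$. Set $\alpha^{\mathbf D}=\mu(\mathbf D)\alpha$ and choose $f$ so that $p=p_s$. This point is feasible because $\sum_a\operatorname{tr}\alpha_{a|q}=1$.

Conversely, normalize a nonzero block $(\alpha,\sigma)$ of a feasible point so that $\operatorname{tr}\sigma=1$. As in [ZKFB25], it is realized by the state $(\mathbb 1\otimes\sqrt\sigma)\sum_i|ii\rangle$ and the POVMs $E_{a|q}=(\sigma^{-1/2}\alpha_{a|q}\sigma^{-1/2})^{\mathsf T}$, completed arbitrarily outside their joint support. Thus $p-f$ is a convex combination of correlations of strategies. Since $|G(f)|\le\varepsilon_n$, the best of these strategies wins with probability at least $G(p)-\varepsilon_n$. This proves both the accuracy and the rounding claim. Taking $n=O(T^2/\sqrt\varepsilon)$ gives the size.

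For the running time, let $n$ be a power of two. List $\mathcal W_{\mathbf r}$ by repeatedly halving cubes. Discard a cube of side $h$ when the defect at its corner exceeds a sufficiently large constant times $h$. By (3.1), only $O(h^{-\kappa})$ cubes survive each stage. The program then separates into one SDP of constant size for each $\mathbf D$ and one linear program of constant size for $f$. ∎

### 3.3 Free games

We use the Yomdin–Gromov lemma [Bur08]. It states that a compact semialgebraic set of dimension at most $d$ is the union of the images of finitely many semialgebraic $C^2$ maps on $(0,1)^d$ whose first and second derivatives are bounded. By Tarski's transfer principle, the maps can be defined over the real algebraic numbers if the set is.

*Proof of Theorem 2.2(1).* Identify a game $G$ with the coefficient vector of $p\mapsto G(p)$, and let $\Gamma=\{(G,w(G)):G\text{ free}\}$. This set is compact, and it is semialgebraic over $\mathbb Q$ by Tarski–Seidenberg. There are finitely many $V$, so $\dim\Gamma\le2(Q-1)$.

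Parametrize $\Gamma$ by the lemma, and extend the maps continuously to the closed cube. Let $\Gamma_n\subset\Gamma$ consist of the images of the grid of spacing $1/n$. Then $|\Gamma_n|=O(n^{2(Q-1)})$. By unbiased rounding and Taylor's formula, each point of $\Gamma$ is within $O(n^{-2})$ of $\operatorname{conv}\Gamma_n$.

Consider the linear program over conditional distributions $p$ with the constraints $G(p)\le w$ for $(G,w)\in\Gamma_n$. Every $p_s$ is feasible. Every feasible $p$ satisfies $G(p)\le w(G)+O(n^{-2})$ for all free $G$. Take $n=O(\varepsilon^{-1/2})$.

The maps do not depend on $\varepsilon$. Each point of $\Gamma_n$ can therefore be computed to accuracy $n^{-2}$ in time $\mathrm{polylog}(n)$, by bisection on fixed quantifier-free formulas. Increasing the right-hand sides by $O(n^{-2})$ absorbs this error. ∎

## 4 A lower bound on positive semidefinite rank

Let $k\ge9$ be odd and let $\mathbb S^3$ be the unit sphere of $\mathbb R^4$. For $u,y\in(\mathbb S^3)^k$ and $0<\delta\le\frac12$, put $t_i=\langle u_i,y_i\rangle$ and

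$$F_\delta(u,y)=\delta^2\Big(\sum_{i=1}^kt_i\Big)^2+\sum_{i=1}^k(t_i^2-\delta^2)^2 .$$

**Theorem 4.1.** Let $\gamma_0>0$. Suppose that positive semidefinite $r\times r$ matrices $M(u),N(y)$ and numbers $\gamma(u)\ge\gamma_0$ satisfy

$$F_\delta(u,y)-\gamma(u)\delta^4=\operatorname{tr}[M(u)N(y)]\qquad\text{for all }u,y.\tag{4.1}$$

Then $r\ge c\,\delta^{-(k-7)/2}$, where $c>0$ depends only on $k$ and $\gamma_0$.

### 4.1 Preliminaries

**Lemma 4.2.** In (4.1) we may assume that $\operatorname{tr}M(u)\le2k^2$, that $\operatorname{tr}N(y)\le r$, and that $N$ is Borel measurable.

*Proof.* Compress all matrices to the span of the ranges of the $M(u)$. A finite sum of the $M(u)$ is now positive definite, and the left side of (4.1) is at most $2k^2$. So the $N(y)$ are bounded.

Compress again, to the span of the ranges of the $N(y)$. Their closed convex hull is compact and contains a positive definite matrix. Apply a congruence to the $N(y)$, and the inverse adjoint congruence to the $M(u)$, so that the determinant is maximized over the hull at $\mathbb 1$. Then $\operatorname{tr}M(u)\le2k^2$. Differentiating $\det(\mathbb 1+t(N(y)-\mathbb 1))$ at $t=0$ gives $\operatorname{tr}N(y)\le r$.

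Finally, replace $N(y)$ by the matrix of least Frobenius norm among those $N\succeq0$ with $\operatorname{tr}N\le r$ that satisfy (4.1) for all $u$. The left sides of (4.1) are polynomials in $y$ of degree at most four, so a fixed finite set of these equations spans all of them. The new $N$ is therefore semialgebraic, and hence Borel. ∎

For $z=\pm1$, let $(\mathcal T_zh)(u)$ be the uniform average of $h$ over $\{y\in\mathbb S^3:\langle u,y\rangle=z\delta\}$.

**Lemma 4.3.** On $L^2(\mathbb S^3)$ we have $\|\mathcal T_\pm\|\le1$ and $\|\mathcal T_+-\mathcal T_-\|\le4\delta$.

*Proof.* By the Funk–Hecke formula, $\mathcal T_z$ multiplies spherical harmonics of degree $l$ by

$$\frac{\sin((l+1)\varphi)}{(l+1)\sin\varphi},\qquad\cos\varphi=z\delta .$$

This number has modulus at most one. For even $l$ it does not depend on $z$. For odd $l$, write $\delta=\sin\beta$. The modulus is then $|\sin((l+1)\beta)|/((l+1)\cos\beta)\le\tan\beta\le2\delta$. ∎

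Applied entrywise, these bounds also hold for matrix-valued functions with the norm $\|K\|_{L^2}=(\mathbb E\|K\|_2^2)^{1/2}$.

We need a special case of the Birman–Koplienko–Solomyak inequality. For $K_\pm\succeq0$,

$$\big\|(\sqrt{K_+}-\sqrt{K_-})^2\big\|_2\le\|K_+-K_-\|_2 .\tag{4.2}$$

To prove it, put $D=\sqrt{K_+}-\sqrt{K_-}$ and $S=\sqrt{K_+}+\sqrt{K_-}$. Then $K_+-K_-=\frac12(DS+SD)$ and $S\succeq\pm D$. In an eigenbasis of $D$, with eigenvalues $d_j$, the $j$th diagonal entry of $K_+-K_-$ has modulus $|d_j|S_{jj}\ge d_j^2$. Square and sum.

We also use the knapsack bound of Grigoriev [Gri01] and Laurent [Lau03]. For odd $k$ there is a linear functional $\tilde{\mathbb E}$ on real functions on $\{\pm1\}^k$ such that

$$\tilde{\mathbb E}\,1=1,\qquad\tilde{\mathbb E}\Big(\sum_iz_i\Big)^2=0,\qquad\tilde{\mathbb E}\,h^2\ge0\ \text{ if }\deg h\le\tfrac{k-1}2 .\tag{4.3}$$

### 4.2 Smoothing the factors

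Write $z_I=\prod_{i\in I}z_i$ for $I\subseteq[k]$.

**Lemma 4.4.** Let $N$ be a bounded Borel function on $(\mathbb S^3)^k$ with positive semidefinite values. There is a positive semidefinite block matrix $K(u)=(K_{IJ}(u))_{I,J\subseteq[k]}$ with $\|K\|_{L^2}\le2^k\|N\|_{L^2}$ such that, for all $u$ and $z$,

$$\big((\mathcal T_{z_1}\otimes\dots\otimes\mathcal T_{z_k})N\big)(u)=\sum_{I,J}\delta^{(|I|+|J|)/2}\,z_Iz_J\,K_{IJ}(u).\tag{4.4}$$

*Proof.* We construct positive semidefinite functions $K^{(i)}$ of $(u_1,\dots,u_i,y_{i+1},\dots,y_k)$, starting from $K^{(0)}=N$. Let $K_\pm$ be the result of applying $\mathcal T_\pm$ to the $i$th variable of $K^{(i-1)}$. Set

$$R_0=\frac{\sqrt{K_+}+\sqrt{K_-}}2,\qquad R_1=\frac{\sqrt{K_+}-\sqrt{K_-}}2,\qquad K^{(i)}=\begin{pmatrix}R_0\\R_1/\sqrt\delta\end{pmatrix}\begin{pmatrix}R_0\\R_1/\sqrt\delta\end{pmatrix}^{\!\dagger}.$$

For $z=\pm1$,

$$\begin{pmatrix}\mathbb 1\\z\sqrt\delta\,\mathbb 1\end{pmatrix}^{\!\dagger}K^{(i)}\begin{pmatrix}\mathbb 1\\z\sqrt\delta\,\mathbb 1\end{pmatrix}=(R_0+zR_1)^2=K_z .$$

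This identity is linear in $K^{(i)}$, so it commutes with averaging over the later variables. By induction, $K=K^{(k)}$ satisfies (4.4).

For the norm, use $\|ZZ^\dagger\|_2=\|Z^\dagger Z\|_2$, the relation $R_0^2\preceq R_0^2+R_1^2=\frac12(K_++K_-)$, and (4.2). Pointwise, these give

$$\|K^{(i)}\|_2=\|R_0^2+R_1^2/\delta\|_2\le\Big\|\frac{K_++K_-}2\Big\|_2+\frac{\|K_+-K_-\|_2}{4\delta}.$$

By Lemma 4.3, each of the two terms has $L^2$ norm at most $\|K^{(i-1)}\|_{L^2}$. ∎

### 4.3 Proof of Theorem 4.1

In this proof $C$ denotes constants that depend only on $k$. Apply Lemmas 4.2 and 4.4, and fix $u$ with $\|K(u)\|_2\le2^kr$. The matrix $(\operatorname{tr}[M(u)K_{IJ}(u)])_{I,J}$ is positive semidefinite. It is thus the Gram matrix of vectors $g_I$, and $\|g_I\|^2\le Cr$.

For $z\in\{\pm1\}^k$, average (4.1) over all $y$ with $t_i=\delta z_i$ for every $i$. By (4.4),

$$\Big(\sum_iz_i\Big)^2-\gamma(u)=\|h(z)\|^2,\qquad h(z)=\sum_I\delta^{|I|/2-2}z_I\,g_I .$$

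Split $h=h_{\rm low}+h_{\rm high}$, where $h_{\rm low}$ contains the terms with $|I|\le(k-1)/2$. Put $\eta=\max_z\|h_{\rm high}(z)\|$. Then

$$\eta^2\le Cr\,\delta^{(k+1)/2-4}=Cr\,\delta^{(k-7)/2}.$$

Since $\|h(z)\|\le k$, the functions $\|h_{\rm low}\|^2$ and $\|h\|^2$ differ by at most $\eta(2k+\eta)$. The first is a sum of squares of real polynomials of degree at most $(k-1)/2$. So (4.3) gives

$$0\le\tilde{\mathbb E}\,\|h_{\rm low}\|^2\le-\gamma_0+C\eta(2k+\eta).$$

Hence $\eta$ is bounded below by a positive constant depending only on $k$ and $\gamma_0$. The theorem follows. ∎

### 4.4 From formulations to factorizations

**Corollary 4.5.** Fix a class of games and constants $c_1,C_1>0$. Suppose there are strategies $s_y$, and for every $0<\delta\le\frac12$ games $G_u$ in the class, such that for all $u,y\in(\mathbb S^3)^k$,

$$\lambda_u\big(w(G_u)-G_u(p_{s_y})\big)=F_\delta(u,y)-\mu_u,\qquad0<\lambda_u\le C_1,\quad\mu_u\ge c_1\delta^4 .$$

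Then every $\varepsilon$-formulation has size $\Omega(\varepsilon^{-(k-7)/8})$.

*Proof.* We use the usual factorization argument [GPT13, BPZ19]. Restrict to the smallest face of the cone that contains $\mathcal P$, so that $\mathcal P$ has a positive definite point. By strong duality, there are $M_u\succeq0$ and $m_u\ge0$ with

$$w(G_u)+\varepsilon-\ell_{G_u}(B)=\operatorname{tr}[M_uB]+m_u\qquad\text{for all }B\in\mathcal P.$$

Then $M(u)=\lambda_u(M_u\oplus m_u)$ and $N(y)=B_{s_y}\oplus1$ have order at most $r+1$. They satisfy (4.1) with $\gamma(u)\delta^4=\mu_u-\lambda_u\varepsilon$. For small $\varepsilon$, choose $\delta^4=2C_1\varepsilon/c_1$. Then $\gamma(u)\ge c_1/2$, and Theorem 4.1 applies. ∎

Both applications use the following observation. If real numbers $t_1,\dots,t_k$ satisfy

$$\delta\Big|\sum_it_i\Big|\le\nu\quad\text{and}\quad|t_i^2-\delta^2|\le\nu\ \text{ for all }i,\qquad\text{then}\qquad\nu\ge\frac{\delta^2}{k+1}.\tag{4.5}$$

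Indeed, each $t_i$ is within $\nu/\delta$ of $\pm\delta$. As $k$ is odd, $|\sum_it_i|\ge\delta-k\nu/\delta$.

## 5 Application to quantum non-local games

We encode $F_\delta$ first in unit vectors, then in observables, and finally in a free game. When we count terms or questions, implied constants are absolute. In estimates they may depend on $k$ and $T$, but never on $u$ or $\delta$.

### 5.1 Unit vectors

The following construction is in the tradition of Kempe's linkages. A *combination* is a fixed real linear combination of the unknowns.

**Lemma 5.1.** There is a system of homogeneous linear equations in unknown unit vectors of $\mathbb R^3$, with $O(k)$ terms in total. It has a distinguished unknown $e$ and combinations $\xi_{ij},\zeta_{ijl}$ ($i\in[k]$, $j,l\in[4]$) of $O(1)$ terms each, with the following properties.

1. For every $y\in(\mathbb S^3)^k$ there is a solution with $\xi_{ij}=y_{ij}e$ and $\zeta_{ijl}=y_{ij}y_{il}\,e$.
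2. If unit vectors satisfy all equations up to error $\nu$, then there are bounded real numbers $y_{ij}$ with $\xi_{ij}=y_{ij}e+O(\nu)$ and $\zeta_{ijl}=y_{ij}y_{il}\,e+O(\nu)$.

*Proof.* We use four devices.

- A *free vector* is the sum of two new unknowns. It can take any value of length at most $2$.
- A combination is given unit length by equating it to a new unknown.
- Combinations $f,g$ of unit length are orthogonal exactly when $(f+g)/\sqrt2$ has unit length.
- A combination of length at most $2$ is orthogonal to a unit combination $g$ exactly when it is the sum of two new unknowns orthogonal to $g$.

Take pairwise orthogonal unknowns $e_1=e,e_2,e_3$. The last device can confine a free vector to any of the three axes. Let the $\xi_{ij}$ be free vectors on the first axis.

To square a combination $\tau e_1$, introduce free vectors $\sigma e_1$, $\tau'e_2$ and $\omega e_3$ on the three axes. Require $\tau e_1-\tau'e_2$ to be orthogonal to $(e_1+e_2)/\sqrt2$, so that $\tau'=\tau$. Require also that

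$$(\sigma-\tfrac14)e_1+\tau'e_2+\omega e_3\qquad\text{and}\qquad(\sigma+\tfrac14)e_1+\omega e_3$$

have unit length. Subtracting their squared lengths gives $\sigma=\tau^2$. Conversely, these requirements can be met whenever $|\tau|\le\frac12$.

Apply this to $\tau_\pm e_1=(\xi_{ij}\pm\xi_{il})/4$, obtaining $\sigma_\pm e_1$, and put $\zeta_{ijl}=4(\sigma_+-\sigma_-)e_1$. Each triple $(i,j,l)$ adds $O(1)$ terms, and part 1 follows.

Part 2 is trivial if $\nu$ exceeds a constant. For small $\nu$, the devices enforce the prescribed lengths and inner products up to $O(\nu)$. Hence $(e_1,e_2,e_3)$ is within $O(\nu)$ of an orthonormal basis, and each confined vector is within $O(\nu)$ of its axis. The same computation then gives $\tau'=\tau+O(\nu)$ and $\sigma=\tau^2+O(\nu)$. ∎

### 5.2 Observables

We now take Hermitian contractions $X_1,X_2,\dots$ on $\mathbb C^T$ as unknowns and name the associated effects $(\mathbb 1+X_j)/2$. There is one effect $\Pi$. There are two effects $R_v,R_v'$ for every unknown vector $v$ of Lemma 5.1. For each $R\in\{R_v,R_v'\}$ there are four further effects $P_1^R,\dots,P_4^R$. Consider the following affine forms:

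1. $P_1^R-P_2^R+P_3^R-P_4^R-(R-\mathbb 1/T)/\sqrt2$, for every $R$;
2. $R_v+R_v'-\Pi$, for every $v$;
3. the left sides of the equations of Lemma 5.1;
4. $\delta\sum_{i,j}u_{ij}\xi_{ij}$, and $\sum_{j,l}u_{ij}u_{il}\zeta_{ijl}-\delta^2e$ for every $i\in[k]$.

In types 3 and 4, each vector $v$ is replaced by $R_v-R_v'$. Write each form as $L(X)=\sum_{j\ge0}c_{Lj}X_j$, where $X_0=\mathbb 1$. There are $O(k)$ terms in total, and the coefficients are bounded. Only the coefficients of type 4 depend on $u$ and $\delta$. The forms of type 1 fix the dimension by a trace argument, as for sums of projections [KRS02].

**Lemma 5.2.** For every $y\in(\mathbb S^3)^k$ there are Hermitian involutions $X_j$, independent of $u$ and $\delta$, with $\sum_L\operatorname{tr}[L(X)^2]=2F_\delta(u,y)$.

*Proof.* Let $\Pi$ project onto a two-dimensional subspace, with Pauli matrices $\vec\sigma$ on it. Take the solution from Lemma 5.1(1), and put $R_v=(\Pi+v\cdot\vec\sigma)/2$ and $R_v'=\Pi-R_v$. The forms of types 2 and 3 vanish, and those of type 4 contribute $2F_\delta(u,y)$.

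For type 1, choose a basis with $R=|1\rangle\langle1|$. Then

$$\frac{R-\mathbb 1/T}{\sqrt2}=\sum_{j=1}^{T-1}\frac{1-j/T}{\sqrt2}\big(|j\rangle\langle j|-|j+1\rangle\langle j+1|\big).$$

Each summand is a traceless contraction on a plane, and hence a difference of two rank-one projections in that plane. The planes with odd $j$ are mutually orthogonal, so these summands add up to a difference of projections $P_1^R-P_2^R$. Those with even $j$ give $P_3^R-P_4^R$. ∎

**Lemma 5.3.** There is $c_2>0$ with the following property. For every unit vector $\psi\in\mathbb C^T\otimes\mathbb C^T$ and all Hermitian contractions $X_j,Y_j$, the number $\nu\ge0$ defined by

$$\nu^2=\sum_{j\ge1}\big(1-\langle\psi|X_j\otimes Y_j|\psi\rangle\big)+\sum_L\|(L(X)\otimes\mathbb 1)\psi\|^2$$

satisfies $\nu\ge c_2\delta^2$.

*Proof.* Let $\nu_*\le\nu$ be defined in the same way without the forms of type 4. It is a continuous function on a compact set and does not depend on $u$ or $\delta$. Regard $\psi$ as a $T\times T$ matrix $\Psi$. For vectors $\mathbf a,\mathbf b$ of norm at most one, both $\|\mathbf a-\mathbf b\|^2$ and $1-\|\mathbf a\|^2$ are at most $2(1-\operatorname{Re}\langle\mathbf a,\mathbf b\rangle)$. Together with $(\mathbb 1-X_j^2)^2\preceq\mathbb 1-X_j^2$, this gives

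$$X_j\Psi=\Psi Y_j^{\mathsf T}+O(\nu_*),\qquad(\mathbb 1-X_j^2)\Psi=O(\nu_*).\tag{5.1}$$

*The exact case.* Suppose $\nu_*=0$. By (5.1), the range of $\Psi$ is invariant under the $X_j$. On this range the effects are projections and the forms of types 1–3 vanish. Let $d\in[T]$ be its dimension. Taking the trace of a form of type 1 shows that $(\operatorname{rank}R-d/T)/\sqrt2$ is an integer. As $\sqrt2$ is irrational, $\operatorname{rank}R=d/T$. Thus $d=T$ and every $R$ has rank one.

*Rounding to projections.* By compactness, there is $\nu_0>0$ such that $\nu_*\le\nu_0$ implies $\|\Psi^{-1}\|=O(1)$ and $|\operatorname{tr}R-1|<\frac14$ for all $R$. If $\nu>\nu_0$ there is nothing to prove, so assume $\nu\le\nu_0$. Then $X_j^2=\mathbb 1+O(\nu)$, and $L(X)=O(\nu)$ for all four types.

Replace each $X_j$ by a nearest involution, which changes it by $O(\nu)$. All effects are now projections, and still $L(X)=O(\nu)$. If $\nu_0$ is small enough, each $R$ has rank one, and $\Pi$ has rank two by type 2.

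*Extracting vectors.* Squaring $R_v+R_v'=\Pi+O(\nu)$ gives $R_vR_v'+R_v'R_v=O(\nu)$. Multiplying by $R_v$ on both sides gives $R_vR_v'R_v=O(\nu)$. Multiplying on the right only then gives $R_v'R_v=O(\nu)$. Hence $\Pi R_v=R_v+O(\nu)$, so $R_v$ is within $O(\nu)$ of a rank-one projection in the range of $\Pi$. With Pauli matrices on that range,

$$R_v-R_v'=\hat v\cdot\vec\sigma+O(\nu)\qquad\text{for a unit vector }\hat v\in\mathbb R^3 .$$

By type 3, the vectors $\hat v$ solve the system of Lemma 5.1 up to $O(\nu)$. Take the numbers $y_{ij}$ from Lemma 5.1(2) and put $t_i=\sum_ju_{ij}y_{ij}$. Type 4 gives $\delta|\sum_it_i|=O(\nu)$ and $|t_i^2-\delta^2|=O(\nu)$. Now apply (4.5). ∎

### 5.3 The games

The game $G_u$ has two kinds of questions:

- a question $j$ of weight $\Lambda$ for each unknown $X_j$, $j\ge1$;
- a question $(L,j)$ of weight $|c_{Lj}|$ for each term of each form, including $j=0$.

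The constant $\Lambda\ge1$ is chosen below. Let $Z=O(1)$ be the total weight. The referee draws the two questions independently, in proportion to their weights.

The first answer is read as $+1$ and all other answers as $-1$. Any answer to a question $(L,0)$ is read as $+1$. The players lose in exactly two cases:

- the questions are $j$ and $j$, or $j$ and $(L,j)$ in either order, and the signs differ;
- the questions are $(L,j)$ and $(L,j')$, and the signs $a,b$ satisfy $c_{Lj}c_{Lj'}\,ab>0$.

This is a free game with $O(k)$ questions, and its question set does not depend on $u$ or $\delta$.

The value is attained on a pure state $\psi$. Let $X_q,Y_q$ be the players' observables for question $q$. Put $\mathbf a_q=(X_q\otimes\mathbb 1)\psi$ and $\mathbf b_q=(\mathbb 1\otimes Y_q)\psi$, and let both vectors equal $\psi$ for the indices $0$ and $(L,0)$. Summing the losing probabilities gives

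$$2Z^2\big(1-G_u(p_s)\big)=\sum_L\Big(\sum_j|c_{Lj}|\Big)^2+\mathcal E_u(s),\tag{5.2}$$

where

$$\mathcal E_u(s)=\Lambda^2\Sigma_1+\Lambda\Sigma_2+\sum_L\Big\langle\sum_jc_{Lj}\mathbf a_{(L,j)},\ \sum_jc_{Lj}\mathbf b_{(L,j)}\Big\rangle,$$

$$\Sigma_1=\sum_j\big(1-\langle\mathbf a_j,\mathbf b_j\rangle\big),\qquad\Sigma_2=\sum_{L,j}|c_{Lj}|\big(2-\langle\mathbf a_{(L,j)},\mathbf b_j\rangle-\langle\mathbf a_j,\mathbf b_{(L,j)}\rangle\big).$$

**Lemma 5.4.** For a sufficiently large constant $\Lambda$, every strategy with a pure state satisfies $\mathcal E_u(s)\ge\frac12c_2^2\delta^4$.

*Proof.* Let $\mathbf p_L=\sum_jc_{Lj}\mathbf a_j=(L(X)\otimes\mathbb 1)\psi$. Write the two vectors in the inner product belonging to $L$ as $\mathbf p_L+\mathbf f_L$ and $\mathbf p_L+\mathbf g_L$. Thus

$$\mathbf f_L=\sum_jc_{Lj}\big[(\mathbf a_{(L,j)}-\mathbf b_j)+(\mathbf b_j-\mathbf a_j)\big],\qquad\mathbf g_L=\sum_jc_{Lj}(\mathbf b_{(L,j)}-\mathbf a_j).$$

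Apply Cauchy–Schwarz with weights $|c_{Lj}|$, and use $\|\mathbf a-\mathbf b\|^2\le2(1-\langle\mathbf a,\mathbf b\rangle)$. This gives

$$\sum_L\big(\|\mathbf f_L\|^2+\|\mathbf g_L\|^2\big)\le C_2(\Sigma_1+\Sigma_2)$$

for a constant $C_2$ independent of $\Lambda$. Moreover,

$$\operatorname{Re}\langle\mathbf p+\mathbf f,\mathbf p+\mathbf g\rangle\ge\tfrac12\|\mathbf p\|^2-\tfrac32\big(\|\mathbf f\|^2+\|\mathbf g\|^2\big).$$

With $\Lambda=1+\frac32C_2$ we obtain $\mathcal E_u(s)\ge\Sigma_1+\frac12\sum_L\|\mathbf p_L\|^2\ge\nu^2/2$. Lemma 5.3 completes the proof. ∎

*Proof of Theorem 2.2(2).* Define the strategy $s_y$ from the involutions of Lemma 5.2. The players share the maximally entangled state of dimension $T$. On questions $j$ and $(L,j)$, Alice measures $X_j$ and Bob measures $X_j^{\mathsf T}$. This strategy does not depend on $u$ or $\delta$. It has $\Sigma_1=\Sigma_2=0$, and

$$\mathcal E_u(s_y)=\frac1T\sum_L\operatorname{tr}[L(X)^2]=\frac2T\,F_\delta(u,y).$$

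By (5.2),

$$TZ^2\big(w(G_u)-G_u(p_{s_y})\big)=F_\delta(u,y)-\tfrac T2\min_s\mathcal E_u(s).$$

By Lemma 5.4, Corollary 4.5 applies and gives size $\Omega(\varepsilon^{-(k-7)/8})$.

The games use at most $C_0k$ questions for an absolute constant $C_0$. Take the largest odd $k\le Q/C_0$ and give the remaining questions weight zero. The exponent is at least $(Q/C_0-9)/8$. This is at least $Q/(16C_0)$ once $Q\ge18C_0$. ∎

## 6 Application to separability

*Proof of Theorem 2.4.* Let $k$ be the largest odd integer with $20k+1\le d$. Label $20k+1$ of the coordinates of $\mathbb C^d$ by $0$, $(ij)$ and $(ijl)$, where $i\in[k]$ and $j,l\in[4]$. For unit vectors $\phi,\chi$ put

$$\mathcal E_u(\phi,\chi)=\big(1-|\langle\phi,\chi\rangle|^2\big)+\big(1-|\langle\bar\phi,\chi\rangle|^2\big)+\sum_\beta|\beta(\phi,\chi)|^2,$$

where $\beta$ runs over the bilinear forms

$$(2k+1)\phi_0\chi_0-\sum_n\phi_n\chi_n,\qquad\phi_0\chi_{ijl}-\phi_{ij}\chi_{il},$$

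$$\delta\,\phi_0\sum_{i,j}u_{ij}\chi_{ij},\qquad\phi_0\Big(\sum_{j,l}u_{ij}u_{il}\chi_{ijl}-\delta^2\chi_0\Big).$$

Each term is linear in the product state. So $\mathcal E_u$ is the expectation in $\phi\otimes\chi$ of a Hermitian operator $H_u$, and $\|H_u\|\le C_1$ for a constant depending only on $d$. We take $-H_u/C_1$ as the objective. At

$$\phi=\chi=(1,\,y_{ij},\,y_{ij}y_{il})/\sqrt{2k+1},$$

padded with zeros, we have $\mathcal E_u=F_\delta(u,y)/(2k+1)^2$.

Suppose now that $\mathcal E_u(\phi,\chi)=\nu^2$, with $\nu$ below a small constant. By the first two terms, $\chi$ is within $O(\nu)$ of a phase times $\phi$, and also of a phase times $\bar\phi$. After a change of phases, $\phi$ and $\chi$ are therefore within $O(\nu)$ of one real unit vector $f$.

The first bilinear form gives $(2k+1)f_0^2=1+O(\nu)$. With $y_{ij}=f_{ij}/f_0$, the second family gives $f_{ijl}/f_0=y_{ij}y_{il}+O(\nu)$. The remaining forms and (4.5) then give $\nu=\Omega(\delta^2)$.

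Thus $\min\mathcal E_u=\Omega(\delta^4)$, uniformly in $u$. The proof of Corollary 4.5 uses only Definition 2.1, so it applies here. It gives the exponent $(k-7)/8\ge(d-181)/160$. ∎

## References

[BBFS22] M. Berta, F. Borderi, O. Fawzi, V. B. Scholz. Semidefinite programming hierarchies for constrained bilinear optimization. *Math. Program.* 194 (2022).

[BI75] E. M. Bronshtein, L. D. Ivanov. The approximation of convex sets by polyhedra. *Siberian Math. J.* 16 (1975).

[Blo+26] A. Taveira Blomenhofer et al. Optimal degree bounds for sum-of-squares representations. arXiv:2610.24638.

[BN01] A. Ben-Tal, A. Nemirovski. On polyhedral approximations of the second-order cone. *Math. Oper. Res.* 26 (2001).

[BPZ19] G. Braun, S. Pokutta, D. Zink. Affine reductions for LPs and SDPs. *Math. Program.* 173 (2019).

[Bur08] D. Burguet. A proof of Yomdin–Gromov's algebraic lemma. *Israel J. Math.* 168 (2008).

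[DLP05] G. M. D'Ariano, P. Lo Presti, P. Perinotti. Classical randomness in quantum measurements. *J. Phys. A* 38 (2005).

[Faw21] H. Fawzi. The set of separable states has no finite semidefinite representation except in dimension 3×2. *Commun. Math. Phys.* 386 (2021).

[GHR26] S. Gharibian, C. Hecht, D. Rudolph. Semidefinite extension complexity of the separable set, with applications to approximate disentanglers. arXiv:2609.09033.

[GPT13] J. Gouveia, P. A. Parrilo, R. R. Thomas. Lifts of convex sets and cone factorizations. *Math. Oper. Res.* 38 (2013).

[Gri01] D. Grigoriev. Complexity of Positivstellensatz proofs for the knapsack. *Comput. Complexity* 10 (2001).

[HNW17] A. W. Harrow, A. Natarajan, X. Wu. An improved semidefinite programming hierarchy for testing entanglement. *Commun. Math. Phys.* 352 (2017).

[HNW19] A. W. Harrow, A. Natarajan, X. Wu. Limitations of semidefinite programs for separable states and entangled games. *Commun. Math. Phys.* 366 (2019).

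[JSFB21] H. H. Jee, C. Sparaciari, O. Fawzi, M. Berta. Quasi-polynomial time algorithms for free quantum games in bounded dimension. *ICALP* 2021.

[KR11] B. Klartag, O. Regev. Quantum one-way communication can be exponentially stronger than classical communication. *STOC* 2011.

[KRS02] S. A. Kruglyak, V. I. Rabanovich, Yu. S. Samoilenko. On sums of projections. *Funct. Anal. Appl.* 36 (2002).

[Lau03] M. Laurent. Lower bound for the number of iterations in semidefinite hierarchies for the cut polytope. *Math. Oper. Res.* 28 (2003).

[LRS15] J. R. Lee, P. Raghavendra, D. Steurer. Lower bounds on the size of semidefinite programming relaxations. *STOC* 2015.

[NOP09] M. Navascués, M. Owari, M. B. Plenio. Power of symmetric extensions for entanglement detection. *Phys. Rev. A* 80, 052306 (2009).

[OAI26] OpenAI. Exponential PSD rank of positively shifted matching matrices. Preprint, github.com/openai/math (2026).

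[OZN+24] T.-A. Ohst, S. Zhang, H. C. Nguyen, M. Plávala, M. T. Quintino. Characterising memory in quantum channel discrimination via constrained separability problems. arXiv:2411.08110.

[PP26] N. Pelleriti, S. Pokutta. Exponential lower bounds for linear and semidefinite formulations and their approximations via bounded independence. arXiv:2612.35578.

[Ren92] J. Renegar. On the computational complexity and geometry of the first-order theory of the reals. *J. Symbolic Comput.* 13 (1992).

[Sch18] C. Scheiderer. Spectrahedral shadows. *SIAM J. Appl. Algebra Geom.* 2 (2018).

[ZB26] J. A. Zeiss, M. Berta. The power of PPT in quantum de Finetti theorems. arXiv:2612.25029.

[ZKFB25] J. A. Zeiss, G. Kossmann, O. Fawzi, M. Berta. Approximating fixed size quantum correlations in polynomial time. arXiv:2507.12302.
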